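\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gen}{\mathcal{L}}

\begin{document}
\title{Heritable Risk with Finitely Many Dynasties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heller and Robson (2021) derive the growth rate induced by heritable risk in a continuum of dynasties, and study finitely many dynasties by simulation. We extend their theorem to $N$ dynasties. For every $N\geq2$, heritable risk beats its mean and gains from every mean-preserving spread. The shortfall from the continuum rate is asymptotic to an identified constant times $N^{1-\alpha}$, $\ln N/N$, or $1/N$, according as the Pareto exponent $\alpha$ of dynasty sizes is below, equal to, or above two. We also find the asymptotic shortfall when migration vanishes at any speed, and the optimal migration rate. Skewness loving survives, but a rare prize must clear a threshold that diverges as its probability approaches the order $1/N$.

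\medskip\noindent
Keywords: evolution of preferences, heritable risk, migration, long-run growth rate.
\end{abstract}

\section{Introduction}

Which gambles natural selection favors depends on who shares their outcomes. \citet{robson1996biological} showed that a risk common to all agents yields slower growth than the same risk borne independently. \citet{robatto2017biological} showed that the difference disappears when fertility is an age-independent rate in continuous time. \citet[henceforth HR]{HR} added heritable risk, under which offspring keep the realized birth rate of their parent until it is redrawn. Their Theorem 1 characterizes the resulting growth rate $x^*$. This rate exceeds the mean of the lottery, rises under mean-preserving spreads, and stays within the redraw rate of the highest prize, however unlikely that prize is.

The theorem rests on an exact law of large numbers. When a whole dynasty shares one draw, such as the quality of a location, it requires a continuum of dynasties. HR observe that this assumption matters: finitely many isolated dynasties gain nothing from heritability in the long run. Their simulations suggest that enough migration restores the gain. In this paper we determine how much of the gain is restored, and how much migration is needed.

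\paragraph{Highlights of the model}
There are $N$ dynasties. Each redraws its birth rate at rate $r$, and each agent moves to a random dynasty at rate $m$. Let $f_N$ be the heritable part of the long-run growth rate. Its continuum counterpart is $x^*=f(m+r)$, where $f$ is the function found by HR. Time tends to infinity before $N$ does, so even very rare episodes in which one dynasty dominates the population affect $f_N$.

\paragraph{Key results}
Theorem \ref{thm:main} shows that two dynasties suffice for the advantage of heritable risk and for the gain from a mean-preserving spread. It also gives the leading term of $x^*-f_N$, including its constant, for every finite lottery and all $m,r>0$. Theorem \ref{thm:rare} does the same when $m\to0$ as $N\to\infty$. The continuum formula is then asymptotically right if and only if $m$ vanishes more slowly than every power of $N$. The best migration rate is asymptotic to an explicit multiple of $1/\ln N$. Theorem \ref{thm:general} gives bounds with absolute constants that require neither a finite lottery nor Poisson redraws.

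\paragraph{Risk attitude}
In the continuum, a prize that exceeds the safe birth rate by more than $m+r$ is worth pursuing at any odds. With $N$ dynasties and a winning probability of $N^{-b}$, the required excess tends to $m+r/(1-b)$ if $b<1$. No fixed prize is enough if $b\geq1$.

\paragraph{Structure}
Section \ref{sec:informal} gives the intuition, Section \ref{sec:model} the model, and Section \ref{sec:key} the key results. Section \ref{sec:risk} treats risk attitudes and Section \ref{sec:extended} more general processes. Related work is discussed in Section \ref{sec:discussion}, and Section \ref{sec:conclusion} concludes. The appendices contain the full proofs.

\section{Informal Treatment of Key Result}\label{sec:informal}

Consider a simpler population that is divided equally among $N$ dynasties at the start of each period. Relative to the continuum trend, dynasty $i$ then multiplies by an independent factor $U_i$ with mean one. The loss of growth per period is $-\E\ln(\frac1N\sum_iU_i)$. If $U_i$ has a finite variance, the loss comes from many small fluctuations and has order $1/N$. Suppose instead that $\Prob(U_i>y)$ has order $y^{-\alpha}$ with $1<\alpha<2$. The loss then comes from the periods in which one dynasty is comparable to all the others together. The frequency of such periods has order $N\cdot N^{-\alpha}$.

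In the actual model a Pareto tail arises even though birth rates are bounded. A long run of high draws is exponentially unlikely, but it makes a dynasty exponentially large. Migration drains large dynasties and thins the tail. The difficulty is that the population is never divided afresh, so that dynasty sizes depend on each other and on the entire past.

HR simulate equally likely birth rates of $0\%$ and $2\%$, with $m+r=2\%$. Their four displayed runs have $m=0.02\%$, $0.1\%$, $0.4\%$, and $1\%$. The exponents given by Appendix \ref{app:binary} are $1.06$, $1.33$, $3.87$, and $\infty$, and $\alpha=2$ corresponds to $m/r\approx0.135$. The first two runs depart from the continuum prediction and the last two follow it. The comparison is only qualitative, since the simulations also contain individual-level noise.

\section{Model}\label{sec:model}

We use the model of HR's Section 6 with $N\geq2$ dynasties, writing $m$ and $r$ for their $\lambda_m$ and $\lambda_r$. The lottery has support $X=\{x_1<\dots<x_n\}$, where $n\geq2$, probabilities $q_k>0$, mean $\mu_x$, and range $\Delta=x_n-x_1$. Functions on $X$ are treated as random variables under $q$.

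\begin{enumerate}
\item All members of dynasty $i$ have the heritable birth rate $\xi_i(t)$. It has law $q$ and is redrawn from $q$ at Poisson rate $r>0$, independently across dynasties. The interval between two redraws is a \emph{spell}.
\item Agents migrate at rate $m>0$, and migrants are divided equally among the $N$ dynasties.
\item As in HR, the death rate is $\delta$, the idiosyncratic birth rate averages to $\mu_y$ in every group of agents, and the aggregate birth rate $\boldsymbol z(t)$ is a redraw process with mean $\mu_z$.
\end{enumerate}
The mass $w_i(t)>0$ of dynasty $i$ therefore satisfies
\begin{equation}\label{eq:model}
\dot w_i=(\xi_i+\mu_y+\boldsymbol z-\delta-m)\,w_i+\frac mN\,W,\qquad W=\sum_jw_j .
\end{equation}

The continuum benchmark is as follows. For $\lambda>0$, let $f(\lambda)>x_n-\lambda$ be the number for which
\[
h_\lambda(x)=\frac{\lambda}{\lambda+f(\lambda)-x}\quad\text{satisfies}\quad\E h_\lambda=1 .
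\]
This is a rearrangement of the equation in HR's Theorem 1. The function $f$ is smooth and decreases from $f(0+)=x_n$ to $f(\infty)=\mu_x$. Moreover,
\begin{equation}\label{eq:eigen}
xh_\lambda+\lambda(1-h_\lambda)=f(\lambda)h_\lambda,\qquad f'(\lambda)=\frac1{\E h_\lambda^2}-1\in(-1,0).
\end{equation}
From now on $\lambda=m+r$, $x^*=f(\lambda)$, $h=h_\lambda$, and $H^*=\E h^2$.

\section{Key Results}\label{sec:key}

Let $\xi$ be a single redraw process, let $a(x)=x-m-x^*$, and define
\[
U=m\int_0^\infty\exp\Big(\int_0^ta(\xi(s))\,ds\Big)dt .
\]
Because $\xi$ is reversible, $U$ has the stationary law of $\dot U=a(\xi)U+m$. This is the law of the relative size of a dynasty in the continuum. A subscript $x$ denotes conditioning on $\xi(0)=x$.

If $x_n\leq m+x^*$, set $\alpha=\infty$. Otherwise define $\alpha$ and $\phi$ by
\[
f(r/\alpha)=m+x^*,\qquad\phi=h_{r/\alpha}.
\]
Then $\alpha>1$ by \eqref{eq:eigen}, and $\Prob(U>y)\sim\kappa y^{-\alpha}$ for some $\kappa>0$ (Lemma \ref{lem:U}). Finally, let
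\[
\nu=\frac{h^2}{\lambda+rh},\qquad\eta=rh-\frac{m+rH^*}{h},\qquad
\Gamma=\E[\nu\eta h]-\frac{\E[\nu\eta]\,\E[\nu h]}{\E\nu}.
\]
The number $\Gamma$ is positive, being a weighted covariance of two increasing functions of $h$.

\begin{thm}\label{thm:main}
Fix the lottery and the rates $m,r>0$.
\begin{enumerate}
\item[(i)] For every $N\geq2$ there is a constant $f_N\in(\mu_x,x_n)$ such that, almost surely,
\[
\lim_{t\to\infty}\frac{\ln W(t)}t=g_N\equiv f_N+\mu_y+\mu_z-\delta .
\]
Every nontrivial mean-preserving spread of the lottery strictly increases $f_N$.
\item[(ii)] As $N\to\infty$,
\[
x^*-f_N\sim
\begin{cases}
\dfrac{\pi}{\sin(\pi(\alpha-1))}\cdot\dfrac{r\kappa^2\Var\phi}{(H^*)^{\alpha}}\cdot N^{1-\alpha}&\text{if }1<\alpha<2,\\[3ex]
\dfrac{r\kappa^2\Var\phi}{(H^*)^2}\cdot\dfrac{\ln N}N&\text{if }\alpha=2,\\[3ex]
\dfrac{m\,\big(\E[h(x)\Var_xU]+\Gamma\big)}{(H^*)^2}\cdot\dfrac1N&\text{if }2<\alpha\leq\infty.
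\end{cases}
\]
\end{enumerate}
\end{thm}

For $\alpha\geq2$ the constants are elementary: Lemma \ref{lem:U} gives $\kappa$ when $\alpha=2$, and $\Var_xU$ when $\alpha>2$. For binary lotteries Appendix \ref{app:binary} gives $\kappa$ in closed form for every finite $\alpha$.

\begin{proof}[Sketch of proof (see Appendix \ref{app:main} for the full proof)]
Part (i) follows from Jensen's inequality. For part (ii), weight each agent by her reproductive value $h$. The logarithm of the weighted population has drift $x^*$, apart from a covariance term and a loss at each redraw. The loss is of the order of the squared population share of the dynasty that redraws. When $\alpha<2$ it is concentrated on rare and very large dynasties, whose law is hard to describe. We therefore charge each migrant, on arrival, with the expected future loss that she causes. Most migrants join dynasties of ordinary size, so the average charge can be computed from the law of $U$.
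\end{proof}

Theorem \ref{thm:main} shows that convergence is slow when $m$ is small, since $\alpha$ is then close to one. We next let $m$ vanish with $N$. Put $\sigma^2=\Var h_r$. By \eqref{eq:eigen}, $\alpha-1\sim m/(r\sigma^2)$ as $m\to0$. For $y>0$, let $\hat y$ be the other solution of $\hat ye^{-\hat y}=ye^{-y}$, with $\hat y=1$ if $y=1$.

\begin{thm}\label{thm:rare}
Fix the lottery and $r$. Let $m=m_N\to0$, with $\ln(1/m)/\ln N\to s\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $s>0$, then $f_N\to f((1+s)r)$.
\item[(ii)] If $s=0$, then
\[
x^*-f_N\sim\frac{r\sigma^2}{1+\sigma^2}\cdot\frac{\hat y}{\ln N},\qquad\text{where }y=(\alpha-1)\ln N .
\]
\end{enumerate}
\end{thm}

Thus very rare migration acts like faster redrawing. In part (ii), $y$ may tend to zero, stay bounded, or tend to infinity.

In the continuum, migration only dilutes good draws, and $m=0$ is best. With finitely many dynasties it also diversifies them, and the two effects balance as follows.

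\begin{cor}\label{cor:optimal}
The function $y\mapsto\sigma^2y+\hat y$ has a unique minimizer $y_0$, and
\[
\sup_{m>0}f_N=f(r)-\frac{r\sigma^2}{1+\sigma^2}\cdot\frac{\sigma^2y_0+\hat y_0+o(1)}{\ln N}.
\]
A sequence $m_N$ attains the supremum to within $o(1/\ln N)$ if and only if $m_N\sim r\sigma^2y_0/\ln N$.
\end{cor}

\noindent\textbf{Proofs} See Appendix \ref{app:rare}.

\section{Risk Attitude}\label{sec:risk}

HR derive skewness loving from the bound $x^*>x_n-m-r$, which does not involve the probability of $x_n$. With $N$ dynasties the probability matters, because some dynasty must win the prize and hold it long enough to become large.

\begin{proposition}\label{prop:skew}
Fix $m,r>0$, $b>0$, a possibly degenerate lottery with continuum rate $x^*$, and a prize $\bar x$ above its support. Let each draw equal $\bar x$ with probability $N^{-b}$, and come from the given lottery otherwise. Then
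\[
\lim_{N\to\infty}f_N=
\begin{cases}
\max\Big\{x^*,\ \bar x-m-\dfrac r{1-b}\Big\}&\text{if }b<1,\\[1.5ex]
x^*&\text{if }b\geq1.
\end{cases}
\]
\end{proposition}

\noindent\textbf{Proof} See Appendix \ref{app:skew}.
\medskip

Compare this gamble with a safe birth rate $x_0>x^*$. For $b<1$ and large $N$, the gamble wins if $\bar x-x_0>m+r/(1-b)$, and it loses if the inequality is reversed. HR's threshold is the limit $b\to0$.

For fixed $N$, the most skewed fair gambles are rejected even though their prizes are unbounded. Let fertility be a strictly increasing function $\psi\geq0$ of consumption with $\psi(c)/c\to0$. Consider the gamble that pays $c_0+c_1/\varepsilon$ with probability $\varepsilon$, and $c_0$ otherwise. The population never grows faster than its most fertile dynasty, so
\[
f_N\leq\E\max_i\xi_i\leq\psi(c_0)+N\varepsilon\,\psi(c_0+c_1/\varepsilon).
\]
As $\varepsilon\to0$ this bound tends to $\psi(c_0)$, which is below the safe rate $\psi(c_0+c_1)$. If $\psi$ is unbounded, the continuum rate of the same gamble tends to infinity.

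\section{An Extended Model: General Heritable Processes}\label{sec:extended}

Now let the $\xi_i$ be independent copies of any stationary, mixing, right-continuous process $\xi$ with values in an interval of length $\Delta$. This allows continuous lotteries, gradual change, and long memory. The constant $f_N$ exists as before. For $g\in\mathbb R$ and $M>1$, define
\[
U_g=m\int_0^\infty\exp\Big(\int_{-t}^0(\xi(s)-m-g)\,ds\Big)dt,\qquad
\gamma(M)=\inf\{g:\E[U_g\wedge M]\leq1\},
\]
where $\wedge$ denotes the minimum. The variable $U_g$ is the relative size of a dynasty when the population grows steadily at rate $g$. For a redraw process, HR's equation is $\E U_g=1$ (see \eqref{eq:meanU}). With $N$ dynasties no relative size exceeds $N$, which suggests truncating $U_g$ near that level.

\begin{thm}\label{thm:general}
There are absolute constants $C$ and $N_0$ such that, for every such process, every $m>0$, and every $N\geq N_0$,
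\[
\gamma\Big(\frac N{(\ln N)^4}\Big)-\frac{C\Delta}{\ln N}\ \leq\ f_N\ \leq\ \gamma(N\ln N)+\frac{C\Delta\ln\ln N}{\ln N}.
\]
In particular, for a fixed process and fixed $m$, $f_N\to\inf\{g:\E U_g\leq1\}$.
\end{thm}

\noindent\textbf{Proof} See Appendix \ref{app:general}.

\paragraph{Finite populations}
Suppose that each dynasty starts with a positive integer number of agents, who give birth, die, and migrate independently at the rates in \eqref{eq:model}. As is usual for branching processes in random environments \citep{AK}, the sign of $g_N$ decides survival. To see this, condition on the birth rates. The expected head counts then solve \eqref{eq:model}, so extinction is certain if $g_N<0$.

If $g_N>0$, consider the martingale that forecasts the head count at time $T$. The shares $w_i/W$ are bounded below, so its jumps at time $t$ are at most $CW(T)/W(t)$. They occur at an expected rate of at most $CW(t)$. The head count therefore has mean $W(T)$ and variance at most $CW(T)^2\int_0^\infty dt/W(t)$, where the integral is finite. By the Cauchy--Schwarz inequality, the population survives forever with positive probability.

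\section{Discussion}\label{sec:discussion}

\paragraph{Random growth with redistribution}
With white noise in place of $\xi_i$, Eq.~\eqref{eq:model} is the wealth model of \citet{BM}, who found its mean-field Pareto law. \citet{Medo} examines the failure of the mean-field approximation for finite $N$, and \citet{Evans} study the growth rate of such patch models. \citet{Comets} treat a related discrete-time polymer with independent weights.

The closest recent papers are two that use the methods of theoretical physics. \citet{BBL} combine permanent differences between sites with white noise. For homogeneous sites they note a crossover when $\ln N$ is comparable to the inverse migration rate, which is the scale in Theorem \ref{thm:rare}(ii). \citet{HT} consider Ornstein--Uhlenbeck growth rates and impose the condition $\E U_g=1$ under an assumption of self-averaging. They find an interior optimal migration rate numerically for $N=2$, and expect one for every finite $N$; see also \citet{GDB} for this trade-off. Corollary \ref{cor:optimal} locates the optimum in HR's model for large $N$. We know of no earlier derivation of the asymptotics in Theorems \ref{thm:main} and \ref{thm:rare}.

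\paragraph{Sources of the methods}
The tail of $U$ comes from \citet{Kesten} and \citet{Goldie}. \citet{DH} predicted that such a tail exponent produces a non-integer power in the growth rate of a product of $2\times2$ matrices. A squared tail constant, like our $\kappa^2$, appears for random walks in random environments in \citet{ESZ}. Representing finite size by a cutoff is an idea of \citet{BD}. The weights in Appendix \ref{app:rare}, which vanish at a barrier, are in the spirit of \citet{BBS}.

\section{Conclusion}\label{sec:conclusion}

The advantage of heritable risk needs only two dynasties and some migration. Its size depends on migration and redrawing separately, although the continuum formula involves only their sum. The number of dynasties also limits the odds at which a gamble can be favored.

Some questions remain open. We prove $f_N<x^*$ only for large $N$, and we do not know whether $f_N$ always increases with $N$. We also do not claim that the logarithmic factors in Theorem \ref{thm:general} are optimal.

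\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

The factor $\exp\int_0^t(\mu_y+\boldsymbol z-\delta)$ is common to all dynasties and contributes $\mu_y+\mu_z-\delta$ to the growth rate. We remove it in all the appendices. The letters $c$ and $C$ denote positive constants that may change from line to line. Except in the proof of part (i), they do not depend on $N$.

We use the following known result.

\begin{lem}[\citealp{Kesten}; {\citealp[Theorem 4.1]{Goldie}}; \citealp{Breiman}]\label{lem:KG}
Let $A,B>0$ have finite moments of some order above $\alpha$, with $\E A^\alpha=1$ and $\ln A$ nonarithmetic. Let $U'$ be independent of $(A,B)$ and distributed as $B+AU'$. Then $\Prob(U'>y)\sim\kappa y^{-\alpha}$ with $0<\kappa<\infty$. If $(A',B')$ is a positive pair, independent of $U'$, with finite moments of some order above $\alpha$, then $\Prob(B'+A'U'>y)\sim\E[(A')^\alpha]\,\kappa y^{-\alpha}$.
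\end{lem}

\subsection*{Part (i)}

The subadditive ergodic theorem, applied to the norm of the propagator of \eqref{eq:model}, shows that $t^{-1}\ln W(t)$ converges almost surely and in mean to a constant $f_N$. The propagator is nonnegative, so the limit is the same for all positive initial masses.

Let $p_i=w_i/W$, $u_i=Np_i$, and $\bar\xi=\sum_ip_i\xi_i=\dot W/W$. Then
\begin{equation}\label{eq:u}
\dot u_i=(\xi_i-m-\bar\xi)u_i+m .
\end{equation}
The compact set on which all $u_i\geq m/(m+\Delta)$ is invariant. The Feller process $(u,\xi)$ has a stationary law on this set, which we symmetrize over dynasties. Expectations refer to this law unless stated otherwise. Thus $\E u_1=1$ and $f_N=\E\bar\xi<x_n$. Stationarity of $\ln u_1$ gives
\[
f_N=\mu_x+m\big(\E[1/u_1]-1\big).
\]
By Jensen's inequality, $f_N>\mu_x$ unless all $u_i\equiv1$. In that case \eqref{eq:u} would force $\xi_1=\xi_2$ almost surely, which is false.

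A mean-preserving spread adds to each draw an independent bounded noise $\epsilon$ with conditional mean zero. Start from $w_i(0)=1/N$. By the Feynman--Kac formula, $W(T)$ is the average of $\exp\int_0^T\xi_{I(t)}(t)\,dt$ over paths $I$ that start uniformly and jump at rate $m$ to a uniform dynasty. Condition on the $\xi_i$, and add the noise one spell at a time. Each addition changes $\ln W(T)$ by $\ln\langle e^{\epsilon\tau}\rangle$. Here $\tau$ is the time that $I$ spends in that dynasty during that spell, and $\langle\cdot\rangle$ is the current normalized path measure, which is independent of $\epsilon$. The expected change is nonnegative by convexity.

Now take a spell inside $[0,T]$ with length in $[1,2]$. Given the path outside the spell, the weighted law of $I$ has a density bounded below with respect to the unweighted law. Since $N\geq2$, the events $\tau\leq1/3$ and $\tau\geq2/3$ both have probability at least $c$. The same holds after tilting by $e^{\epsilon\tau}$. Hence $\ln\langle e^{\epsilon\tau}\rangle$ has second derivative at least $c$, and the expected change is at least $c\Var\epsilon$. The expected number of such spells with nondegenerate noise is at least $cT$ for large $T$. So $f_N$ strictly increases.

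\subsection*{Part (ii)}

\begin{lem}\label{lem:U}
We have $\E_xU=h(x)$, and $\E U^\theta<\infty$ for $0<\theta<\alpha$. If $\alpha>2$, then $\E_xU^2=(r\,\E U^2+2mh(x))/(r-2a(x))$, and averaging over $x$ determines $\E U^2$. If $\alpha<\infty$, then
\begin{equation}\label{eq:kappa}
\Prob_x(U>y)\sim\kappa\phi(x)y^{-\alpha},\qquad
r\kappa\Var\phi=\alpha m\,\E[\phi(\xi(0))U^{\alpha-1}].
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:eigen}, $h_{r/\theta}$ is a positive eigenfunction of the redraw generator plus $\theta x$, with eigenvalue $\theta f(r/\theta)$. Therefore
\begin{equation}\label{eq:decay}
\E_x\exp\Big(\theta\int_0^ta(\xi(s))\,ds\Big)\leq Ce^{-ct}\qquad(0<\theta<\alpha).
\end{equation}
Minkowski's inequality gives the moments of $U$. Splitting at the first redraw time $\tau$ gives $U=B+AU'$, with $A=e^{a\tau}$, $B=m\int_0^\tau e^{at}dt$, and $a=a(\xi(0))$. Here $\E_xA=rh(x)/\lambda$ and $\E_xB=mh(x)/\lambda$, so $\E U=1$ and $\E_xU=h(x)$. If $\alpha<\infty$, then $\E_xA^\alpha=r/(r-\alpha a(x))=\phi(x)$, and Lemma \ref{lem:KG} gives the tail.

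Let $M_\theta(x)=\E_xU^\theta$. For $1<\theta<\alpha$, stationarity of $\dot U=a(\xi)U+m$ gives
\[
\theta aM_\theta+r(\E M_\theta-M_\theta)+\theta mM_{\theta-1}=0 .
\]
The case $\theta=2$ is the formula for $\E_xU^2$. For finite $\alpha$, multiply by $\phi$, average, and use $\alpha a\phi=r(\phi-1)$. The result is $(\alpha-\theta)\E[a\phi M_\theta]=\theta m\,\E[\phi M_{\theta-1}]$. As $\theta\uparrow\alpha$ we have $(\alpha-\theta)M_\theta\to\alpha\kappa\phi$. Since $\E[\alpha a\phi^2]=r\Var\phi$, the identity in \eqref{eq:kappa} follows.
\end{proof}

\paragraph{Step 1: An exact formula.}
Let $\Gen$ be the generator of $(w,\xi)$. If a $C^1$ function $F$ is unchanged when $w$ is rescaled, then $\E\Gen F=0$. If $F>0$ is homogeneous of degree $\theta$, then $\E\Gen\ln F=\theta f_N$. Define
\[
V=\sum_iw_ih(\xi_i),\qquad H=\frac VW,\qquad\zeta=\frac1N\sum_ih(\xi_i)-1,\qquad Y=\sum_ip_i^2\geq\frac1N .
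\]
We have $\E\zeta=0$ and $\E\zeta^2\leq C/N$. By Hoeffding's inequality, $|\zeta|\leq N^{-1/4}$ outside an event of probability at most $Ce^{-c\sqrt N}$.

Eq.~\eqref{eq:eigen} gives $\Gen V=x^*V+mW\zeta$. With $\ell(y)=y-\ln(1+y)$, it follows that
\begin{equation}\label{eq:lnV}
\Gen\ln V=x^*+\frac{m\zeta}H-\sum_i\Psi_i,\qquad
\Psi_i=r\sum_kq_k\,\ell\Big(\frac{w_i(h(x_k)-h(\xi_i))}V\Big).
\end{equation}
A redraw multiplies $V$ by a factor bounded away from $0$ and $\infty$, and $h$ is not constant. So $cp_i^2\leq\Psi_i\leq Cp_i^2$. Taking expectations,
\begin{equation}\label{eq:master}
x^*-f_N=N\E\Psi_1-m\,\E[\zeta/H].
\end{equation}

\paragraph{Step 2: Moments.}
We show that
\begin{equation}\label{eq:moments}
\E u_1^\theta\leq C\quad\text{and}\quad\E(u_1u_2)^\theta\leq C\qquad(1\leq\theta<\alpha).
\end{equation}
Fix $T$, and condition on the state at time $0$. Let $\tilde w$ solve \eqref{eq:model} with the same birth rates and $\tilde w_i(0)=1/N$. Since $u_i(0)\geq c$, we have $W(T)/W(0)\geq c\tilde W(T)$. Apply \eqref{eq:lnV} to $\tilde w$. Its shares are at most $C_T/N$ on $[0,T]$. Hence both $\int_0^T\sum_i\Psi_i$ and the variance of the martingale part of $\ln\tilde V(T)$ are at most $C_T/N$. Also, $\zeta(t)-e^{-rt}\zeta(0)$ has conditional mean zero and variance at most $C/N$. Therefore there is a $C_0$, independent of $T$, such that
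\[
\rho\equiv e^{x^*T}W(0)/W(T)\leq C_0
\]
except with conditional probability at most $C_TN^{-1/2}$.

By \eqref{eq:u}, $u_i(T)\leq A_iu_i(0)+C_T$, where $A_i=\rho\exp\int_0^Ta(\xi_i)\leq e^{\Delta T}$. By \eqref{eq:decay} and the independence of $\xi_1$ and $\xi_2$, the conditional means of $A_1^\theta$ and $(A_1A_2)^\theta$ are at most $Ce^{-cT}+C_TN^{-1/2}$. Choose $T$, and then $N$, so large that this is below $2^{-\theta}$. Stationarity and Minkowski's inequality give
\[
\|u_1\|_\theta\leq\tfrac12\|u_1\|_\theta+C_T,\qquad
\|u_1u_2\|_\theta\leq\tfrac12\|u_1u_2\|_\theta+C_T\|u_1\|_\theta+C_T .
\]
The norms are finite because $u_i\leq N$. This proves \eqref{eq:moments}, and in particular $\E Y\to0$.

\paragraph{Step 3: The ordinary dynasties.}
Let $P_k$ be the share of agents with birth rate $x_k$, and let $Q_k$ be the share of dynasties with that rate. Put $p_k^*=q_kh(x_k)$. We claim that
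\begin{equation}\label{eq:P}
\E|P-p^*|^2\leq C\,\E Y .
\end{equation}
The vector $\mathbf w=WP$ satisfies $\Gen\mathbf w=\mathsf A\mathbf w+mW(Q-q)$, where $(\mathsf Av)_k=(x_k-\lambda)v_k+\lambda q_k\sum_jv_j$. The matrix $\mathsf A$ is self-adjoint for the inner product $\sum_kv_kv_k'/q_k$. By the Perron--Frobenius theorem, its top eigenvalue $x^*$ is simple, with eigenvector $p^*$. The inner product of $\mathbf w$ and $p^*$ is $V$, so $Z=\mathbf w/V-p^*/H^*$ is orthogonal to $p^*$. The derivative of $Z$ in the direction $\mathsf A\mathbf w$ is $(\mathsf A-x^*)Z$. Taylor's formula and the spectral gap now give
\[
\Gen\|Z\|^2\leq-c\|Z\|^2+C|Q-q|^2+CY .
\]
Taking expectations proves \eqref{eq:P}, since $|P-p^*|\leq C\|Z\|$ and $\E|Q-q|^2\leq1/N$. In particular, $H\to H^*$ and $\bar\xi\to x^*$ in mean square.

Extend the stationary process to negative times, and let
\[
U_1^T=m\int_0^T\exp\Big(\int_{-t}^0a(\xi_1)\Big)dt,\qquad U_1=U_1^\infty .
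\]
The pair $(\xi_1(0),U_1)$ has the law of $(\xi(0),U)$. By \eqref{eq:u}, $u_1(0)\geq U_1^T\exp(-\int_{-T}^0|\bar\xi-x^*|)$ for every $T$. Hence $\E(U_1-u_1)^+\to0$. Both variables have mean one, so
\begin{equation}\label{eq:L1}
\E|u_1-U_1|\to0 .
\end{equation}

\paragraph{Step 4: The loss from redraws.}
Let $R=V-w_1h(\xi_1)$ and $v=w_1/R$. Since all $u_j\geq c$, we have $c\leq R/W\leq C$. Define
\[
J(v,x)=\ln(1+vh(x))-\E_x\ln(1+vU).
\]
Consider the auxiliary system $\dot w_1=a(\xi_1)w_1$, $\dot R=mw_1$. In this system $R$ converges to a limit with conditional law that of $R+w_1U$. So $R+w_1h(\xi_1)$ and $\E_{\xi_1}\ln(R+w_1U)$ are martingales. The logarithm of the former has drift $-\Psi_1$. Subtracting gives the identity
\begin{equation}\label{eq:poisson}
(a(x)v-mv^2)J_v+r\sum_kq_k\big(J(v,x_k)-J(v,x)\big)=-\Psi_1\qquad(x=\xi_1).
\end{equation}
Because $\E_xU=h(x)$,
\begin{equation}\label{eq:Jv}
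vJ_v=\E_x\frac{(vU)^2}{1+vU}-\frac{(vh)^2}{1+vh},\qquad
v^2J_{vv}=\E_x\frac{(vU)^2}{(1+vU)^2}-\frac{(vh)^2}{(1+vh)^2}.
\end{equation}
Let $\bar\alpha=\alpha\wedge2$ and $1<\theta<\bar\alpha$. Both expressions in \eqref{eq:Jv} are $O(v^\theta)$.

In the actual system,
\[
\dot w_1=(x^*+a(\xi_1))w_1+\frac{mW}N,\qquad
\Gen R=x^*R+mw_1+mW\Big(\zeta-\frac{h(\xi_1)}N\Big).
\]
A redraw in dynasty $j\neq1$ multiplies $R$ by a factor $1+O(p_j)$ that is bounded away from zero. Taylor's formula and \eqref{eq:poisson} give
\[
\Gen J(v,\xi_1)=-\Psi_1+\frac{mW}{NR}J_v+O\Big(p_1^\theta\Big(|\zeta|+\frac1N+\sum_{j\neq1}p_j^2\Big)\Big).
\]
By \eqref{eq:moments} and $p_j^2\leq p_j^\theta$, the error has expectation $O(N^{-\theta-1/4}+N^{1-2\theta})$. Since $\bar\alpha>1$, this is $o(N^{-\bar\alpha})$ when $\theta$ is close to $\bar\alpha$. Therefore
\begin{equation}\label{eq:charge}
N\E\Psi_1=m\,\E\Big[\frac WRJ_v(v,\xi_1)\Big]+o(N^{1-\bar\alpha}).
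\end{equation}

As $v\to0$, Lemma \ref{lem:U} and \eqref{eq:Jv} give
\[
J_v(v,x)\sim
\begin{cases}
\alpha\kappa\phi(x)\,v^{\alpha-1}\int_0^\infty\frac{y^{1-\alpha}}{1+y}\,dy&\text{if }\alpha<2,\\
2\kappa\phi(x)\,v\ln(1/v)&\text{if }\alpha=2,\\
v\Var_xU&\text{if }\alpha>2.
\end{cases}
\]
The integral equals $\pi/\sin(\pi(\alpha-1))$. Let $e_N$ be $N^{1-\alpha}$, $\ln N/N$, and $1/N$ in the three cases. We have $Nv=u_1W/R$, and $W/R\to1/H^*$ in probability. Moreover $|J_v|/e_N\leq Cu_1$, which is uniformly integrable by \eqref{eq:moments}. So \eqref{eq:L1} lets us pass to the limit in \eqref{eq:charge}. Using the identity in \eqref{eq:kappa}, we find that $N\E\Psi_1$ is asymptotic to the expression in the theorem, with $\Gamma$ omitted.

\paragraph{Step 5: The covariance term.}
By \eqref{eq:P} and $\E Y\leq CN\E\Psi_1$,
\[
|\E[\zeta/H]|=|\E[\zeta(1/H-1/H^*)]|\leq C\sqrt{e_N/N}.
\]
This is $o(e_N)$ when $\alpha\leq2$, which completes the proof in those cases.

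Let $\alpha>2$. Then $\E Y\leq C/N$, and so $\E[|\zeta|\,|P-p^*|^2]=o(1/N)$. Write $h_k=h(x_k)$ and $c_k=N\E[\zeta P_k]$. Expanding $1/H$ around $1/H^*$ gives
\[
-N\E[\zeta/H]=(H^*)^{-2}\sum_kc_kh_k+o(1).
\]
A direct computation gives
\[
\Gen(\zeta P_k)=\zeta\big((x_k-\bar\xi-\lambda-r)P_k+mQ_k+rq_k\big)+\frac rN\big(q_k(h_k-H)+P_k(h_k-1)\big).
\]
Take expectations and linearize $\bar\xi P_k$ at $p^*$. Use $N\E[\zeta Q_k]=q_k(h_k-1)$ and $\lambda+x^*-x_k=\lambda/h_k$. We obtain
\[
(r+\lambda/h_k)\,c_k=q_k\big(m(h_k-1)+r(h_k^2-H^*)-h_k\,N\E[\zeta\bar\xi]\big)+o(1).
\]
That is, $c_k=q_k\nu(x_k)(\eta(x_k)-\bar\eta)+o(1)$ for a number $\bar\eta$ that does not depend on $k$. Since $\sum_kc_k=0$, we have $\bar\eta\to\E[\nu\eta]/\E\nu$, and thus $\sum_kc_kh_k\to\Gamma$. Substituting into \eqref{eq:master} completes the proof.\qed

\section{Proofs of Theorem \ref{thm:rare} and Corollary \ref{cor:optimal}}\label{app:rare}

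Constants in this appendix do not depend on $m$. Step 1 of Appendix \ref{app:main} holds uniformly for small $m$, and $u_i\geq cm$. For $\theta>0$, let $S_\theta=\sum_ih_{r/\theta}(\xi_i)w_i^\theta$. By \eqref{eq:eigen},
\begin{equation}\label{eq:S}
\Gen S_\theta=\theta\big(f(r/\theta)-m\big)S_\theta+\frac{\theta mW}N\sum_ih_{r/\theta}(\xi_i)w_i^{\theta-1}.
\end{equation}

\subsection*{Part (i)}
Fix $\theta<1$ and let $A=N^{1-\theta}m^\theta$. We have $S_\theta\geq c\max(1,A)W^\theta$, and the last term of \eqref{eq:S} lies in $[0,CAW^\theta]$. Also,
\[
0\leq\frac{\Gen S_\theta}{S_\theta}-\Gen\ln S_\theta\leq C\sum_i\frac{w_i^{2\theta}}{S_\theta^2}\leq\frac{CW^\theta}{S_\theta}.
\]
Hence $-C/A\leq f_N-f(r/\theta)+m\leq CA$. Now $A\to0$ if $\theta>1/(1+s)$, and $A\to\infty$ if $\theta<1/(1+s)$. Let $\theta$ approach $1/(1+s)$ from each side. When $s=\infty$, use $f_N>\mu_x$ as the lower bound.

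\subsection*{Part (ii)}
Write $D=x^*-f_N$, $L=\ln N$, and $Y'=\sum_ip_i^{3/2}\geq Y$.

\paragraph{Step 1: Large dynasties.}
The ratio $S_{3/2}/V^{3/2}$ is comparable to $Y'$. By \eqref{eq:S} and Taylor's formula,
\[
\Gen\frac{S_{3/2}}{V^{3/2}}\geq\frac32\big(f(2r/3)-m-x^*\big)\frac{S_{3/2}}{V^{3/2}}-C(|\zeta|+Y).
\]
The coefficient has a positive limit. Taking expectations and using \eqref{eq:master},
\begin{equation}\label{eq:Yprime}
\E Y'\leq C(|D|+N^{-1/2}).
\end{equation}

\paragraph{Step 2: Two trial growth rates.}
Let $\beta_0=\alpha-1$ and $d=\hat y/L$, so that $de^{-dL}=\beta_0e^{-\beta_0L}$. Since $m\to0$ and $s=0$, we have $d\to0$ and $d=N^{-o(1)}$. Fix $\epsilon\in(0,1)$ and a sign $\pm$, and put
\[
\beta=\beta_0-(1\pm\epsilon)d,\qquad\theta=1+\beta,\qquad g=f(r/\theta)-m .
\]
Excluding countably many $\epsilon$, we may assume that $\beta\neq0$ for all $N$. By \eqref{eq:eigen},
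\[
D_\pm\equiv x^*-g=f(r/\alpha)-f(r/\theta)\sim\frac{r\sigma^2}{1+\sigma^2}(1\pm\epsilon)d .
\]
Define $m'$ by $m'+f(r+m')=f(r/\theta)$. It is a smooth function of $\beta$ that vanishes at $0$, has derivative $r\sigma^2$ there, and equals $m$ at $\beta_0$.

Let $\chi(v)=(1-\theta v^\beta)/\beta$, which is decreasing and convex. We claim that, for any fixed $c_1,C_1>0$, uniformly in $v\in[c_1m/N,\,C_1/N]$,
\begin{equation}\label{eq:sign}
\pm\big(m\chi(v)-m'/\beta\big)\geq N^{-o(1)} .
\end{equation}
Note that $m'/\beta\to r\sigma^2$, $m\sim r\sigma^2\beta_0$, and $\ln(1/v)\sim L$. By passing to subsequences, it suffices to check three cases.
\begin{itemize}
\item If $y\to\infty$, then $dL\to0$, $\beta\sim\beta_0$, and $\beta_0v^\beta\sim\beta_0N^{-\beta_0}\sim d$. Also $m-m'\sim r\sigma^2(1\pm\epsilon)d$. So $m\chi(v)-m'/\beta=(m-m'-m\theta v^\beta)/\beta\sim\pm r\sigma^2\epsilon d/\beta_0$.
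\item If $y$ has a limit in $(0,\infty)$, then $m\chi(v)=r\sigma^2y\int_0^1e^{-(y-(1\pm\epsilon)\hat y)u}du+o(1)$. The claim follows from $y\int_0^1e^{-(y-\hat y)u}du=1$.
\item If $y\to0$, then $\hat y\sim\ln(1/y)$, and $\ln(m\chi(v))=\ln y+(1\pm\epsilon+o(1))\hat y\to\pm\infty$.
\end{itemize}

\paragraph{Step 3: A weighted population with a barrier.}
Replace $w$ by $we^{-gt}$, so that the growth rate becomes $f_N-g=D_\pm-D$. Let $\tilde h=h_{r+m'}$ and $\tilde\phi=h_{r/\theta}$. The function $(\tilde h-\tilde\phi)/\beta$ is bounded and has mean zero. For $z\in\mathbb R$, put $v_i=w_ie^{-z}$ and
\[
G(v,x)=\frac{\tilde h(x)-\tilde\phi(x)v^\beta}\beta=\tilde\phi(x)\frac{1-v^\beta}\beta+O(1),\qquad
F_z=\sum_iw_iG(v_i,\xi_i)^+ .
\]
Call dynasty $i$ \emph{active} if $G(v_i,\xi_i)>0$. By \eqref{eq:eigen},
\[
(x-m-g)\tilde h+r(1-\tilde h)=-m',\qquad\theta(x-m-g)\tilde\phi+r(1-\tilde\phi)=0 .
\]
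Taking positive parts can only raise the drift of an active term, and an inactive term has nonnegative drift. So, for almost every $z$,
\begin{equation}\label{eq:F}
\frac{\Gen F_z}W\geq-\frac{m'}\beta+\frac mN\sum_{i\text{ active}}\Big(\tilde\phi(\xi_i)\chi(v_i)+\frac{\tilde h(\xi_i)-\tilde\phi(\xi_i)}\beta\Big).
\end{equation}
Equality holds if $G(v_i,x)>0$ for all $i$ and $x$.

Fix a large $K$. We consider $z-\ln V$ in the window $[-2K,-K]$ for the sign $+$, and in $[K,2K]$ for the sign $-$. We enlarge each window by the largest possible jump of $\ln V$, which is bounded. Below, $N$ is large given $K$, and constants depend on $K$ only where indicated. Call a state \emph{regular} if $|Q-q|\leq N^{-1/4}$.

\emph{Sign $+$.} An inactive dynasty has $v_i\geq c$, and $\sum_iv_i\leq C_K$. So at most $C_K$ dynasties are inactive. In a regular state, Jensen's inequality with weights $\tilde\phi(\xi_i)$ bounds the right side of \eqref{eq:F} below by
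\[
m\chi(C_K/N)(1-CN^{-1/4})-m'/\beta-CN^{-1/4},
\]
which is positive by \eqref{eq:sign}. In every state, at least half of the dynasties have $cm\leq u_i\leq2$. For these, \eqref{eq:sign} gives $G\geq c/m$, so $F_z\geq cW$. Since $G^+\leq Cv^{-1/10}$, a redraw in dynasty $i$ changes $\ln F_z$ by at most $Ce^{-K/10}p_i^{9/10}$. Thus $\Gen\ln F_z\geq-Ce^{-K/5}Y'$ in regular states.

\emph{Sign $-$.} Here $cK\leq G(v_i,x)\leq CKp_i^{-1/10}$ for all $i$ and $x$. So \eqref{eq:F} is an equality, $F_z\geq cKW$, and a redraw in dynasty $i$ changes $\ln F_z$ by at most $Cp_i^{9/10}$. Since $v_i\geq c_Km/N$ and $\chi$ is decreasing, \eqref{eq:sign} gives $\Gen\ln F_z\leq\Gen F_z/F_z\leq0$ in regular states.

For both signs,
\[
0\leq\partial_zF_z=\sum_{i\text{ active}}w_i(\tilde h-\beta G)\leq CW+|\beta|F_z .
\]
Since $F_z\geq cW$, the oscillation of $\ln F_z$ across the window is at most $\ln(CK)$.

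\paragraph{Step 4: Averaging over the barrier.}
Let $k$ be a smooth probability density on the original window, with $|k'|\leq C/K^2$ and $|k''|\leq C/K^3$. Write $k_z=k(z-\ln V)$, and define $\Phi=\int k_z\ln F_z\,dz$. Then $\Phi-\ln W$ is $C^1$ and invariant under rescaling, so $\E\Gen\Phi=D_\pm-D$.

By the product rule, $\Gen\Phi$ is the sum of three terms. The first is $\int k_z\,\Gen\ln F_z\,dz$, which Step 3 controls in regular states. Irregular states have probability at most $Ce^{-c\sqrt N}$, and in them this term is bounded by a power of $N$. The second term is $\int\ln F_z\,\Gen k_z\,dz$. We have $\int\Gen k_z\,dz=0$, and \eqref{eq:lnV} gives
\[
\int|\Gen k_z|\,dz\leq\frac CK\big(D_\pm+|\zeta|+Y\big).
\]
So the second term is at most $\ln(CK)$ times this bound in absolute value. The third term comes from simultaneous jumps of the two factors. Its absolute value is at most $CK^{-1}\sum_ip_i^{19/10}\leq CY'/K$.

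Combining these bounds with \eqref{eq:Yprime}, we obtain for large $N$
\[
\pm(D_\pm-D)\geq-\frac{C\ln K}K\big(D_\pm+|D|+N^{-1/2}\big).
\]
Now $N^{-1/2}=o(D_\pm)$, and $K$ is arbitrary. Hence $\limsup D/D_+\leq1\leq\liminf D/D_-$. Letting $\epsilon\to0$ proves part (ii).\qed

\subsection*{Corollary \ref{cor:optimal}}
Put $\tau=y-\hat y$. Then $y=\tau/(1-e^{-\tau})$ is increasing and strictly convex in $\tau\in\mathbb R$. So $\sigma^2y+\hat y=(1+\sigma^2)y-\tau$ is strictly convex in $\tau$. It tends to infinity at both ends, and so has a unique minimizer. Along sequences with $m\to0$ and $s=0$, Theorem \ref{thm:rare}(ii) and \eqref{eq:eigen} give
\[
f(r)-f_N\sim\frac{r\sigma^2}{1+\sigma^2}\cdot\frac{\sigma^2y+\hat y}{\ln N},\qquad y\sim\frac{m\ln N}{r\sigma^2}.
\]
Along sequences with $s>0$, $f(r)-f_N$ has a positive limit by part (i). Finally, for all $m$ we have $r/(r+\Delta)\leq h\leq1/q_n$ and $|h-1|\leq h\Delta/\lambda$. So \eqref{eq:master} gives $f_N\leq f(m+r)+CN^{-1/2}$ uniformly in $m$, which rules out sequences bounded away from zero. Every sequence has a subsequence of one of these three kinds, and the corollary follows.\qed

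\section{Proof of Theorem \ref{thm:general}}\label{app:general}

By shifting the rates and rescaling time, we may assume that $\xi\in[0,1]$. Then $\gamma(M)\in[0,1]$. Put $L=\ln N$.

\paragraph{A comparison.}
Suppose that $\tilde U_i\geq m/(m+3)$ is a bounded stationary functional of $\xi_i$ with
\begin{equation}\label{eq:culled}
\frac{d\tilde U_i}{dt}=(\xi_i-m-g-k_i)\tilde U_i+m,\qquad0\leq k_i(t)\leq1 .
\end{equation}
Let $\bar U=\frac1N\sum_i\tilde U_i$. Then
\begin{equation}\label{eq:compare}
-(m+3)\,\E(1-\bar U)^+\leq f_N-g\leq(m+3)\,\E(\bar U-1)^++\E\max_ik_i .
\end{equation}
Indeed, substitute $\tilde U_i\exp\int_0^t(g+\rho)$ into \eqref{eq:model}. The left side minus the right side has the sign of $(\rho-k_i)\tilde U_i+m(1-\bar U)$. So $\rho=-(m+3)(1-\bar U)^+$ gives a subsolution, and $\rho=(m+3)(\bar U-1)^++\max_ik_i$ gives a supersolution. Since \eqref{eq:model} preserves order, the ergodic theorem yields \eqref{eq:compare}.

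Suppose first that $m\geq2$. For $g\in[0,1]$ we have $m/(m+1)\leq U_g\leq m/(m-1)\leq2$. So for every $M\geq2$, $\gamma(M)$ is the root $g$ of $\E U_g=1$. Apply \eqref{eq:compare} to the stationary processes $U_g$, with $k_i=0$. Their standard deviation is at most $C/m$, so $|f_N-g|\leq CN^{-1/2}$.

Now let $m<2$ and $M=N/L^2$. For $g\in[0,2]$, consider \eqref{eq:culled} with $k_i=\tilde U_i/M$. The interval $[m/(m+3),M]$ is invariant. The solutions started from its lower end at time $-T$ increase, as $T\to\infty$, to a stationary solution $\tilde U_g\leq U_g$.

\paragraph{Upper bound.}
Take $g\in(\gamma(NL),3/2)$ and $\epsilon=8\ln L/L$, and use $\tilde U_{g+\epsilon}$ in \eqref{eq:compare}. Its mean is at most $\E[U_g\wedge M]\leq1$, and its variance is therefore at most $M$. So $\E(\bar U-1)^+\leq\sqrt{M/N}=1/L$.

Splitting the integral that defines $U_{g+\epsilon}$ at $t=L/2$ gives
\[
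U_{g+\epsilon}\leq2\sqrt N+U_g/L^4 .
\]
Also $\Prob(U_g>NL)\leq1/(NL)$. So with probability at least $1-1/L$, all the $k_i$ are at most $2/L$. Thus $\E\max_ik_i\leq3/L$ and $f_N\leq g+\epsilon+C/L$. Let $g\downarrow\gamma(NL)$.

\paragraph{Lower bound.}
Let $M'=N/L^4$, and take $0\leq g<\gamma(M')-1/L$. If there is no such $g$, the bound follows from $f_N\geq0$. Write $\tilde U=\tilde U_g$ and $\mu=\E\tilde U$. Let $y$ solve
\[
\dot y=(\xi-m-g-1/L)y+m,\qquad y(0)=m/(m+3).
\]
Whenever $y>\tilde U$, the derivative of $\ln(y/\tilde U)$ is at most $\tilde U/M-1/L$. The positive part of this logarithm starts at zero. Hence the time in $[0,T]$ during which $y>\tilde U$ is at most $(L/M)\int_0^T\tilde U$. It follows that
\[
\frac1T\int_0^T\E[y(t)\wedge M']\,dt\leq\mu+\frac{M'L}M\mu=\mu\Big(1+\frac1L\Big).
\]
By stationarity and monotone convergence, the lower limit of the left side is at least $\E[U_{g+1/L}\wedge M']>1$. So $\mu\geq1-1/L$, and
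\[
\E(1-\bar U)^+\leq(1-\mu)^++\E|1-\bar U/\mu|\leq\frac1L+\sqrt{\frac M{N\mu}}\leq\frac3L .
\]
By \eqref{eq:compare}, $f_N\geq g-C/L$, which gives the lower bound. The last assertion of the theorem follows by monotone convergence in $M$.\qed

\section{Proof of Proposition \ref{prop:skew}}\label{app:skew}

Let $g^*$ be the claimed limit. By Theorem \ref{thm:general}, it suffices to show that $\gamma(M)\to g^*$ whenever $M=N^{1+o(1)}$.

Reading the spells backward in time gives $U_g=\sum_{j\geq1}A_1\cdots A_{j-1}B_j$. The pairs $(A_j,B_j)$ are independent and are defined as in Lemma \ref{lem:U}, with $g$ in place of $x^*$. Let $U_g^0\leq U_g$ be obtained by replacing each prize with a draw from the given lottery. For that lottery, put $\varrho=\E[1/(\lambda+g-x)]$, with $\varrho=\infty$ if a denominator is not positive. Then
\begin{equation}\label{eq:meanU}
\E U_g^0=m\varrho\sum_{j\geq0}(r\varrho)^j .
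\end{equation}
This exceeds one if $g<x^*$, and is below one if $g>x^*$. Write $\bar a=\bar x-m-g$.

Suppose that $g<g^*$. If $g<x^*$, then $\E[U_g\wedge M]\geq\E[U_g^0\wedge M]>1$ for large $N$. Otherwise $b<1$ and $\bar a>r/(1-b)$. Considering only the first spell,
\[
\E[U_g\wedge M]\geq M\,\Prob(B_1\geq M)\geq MN^{-b}(1+\bar aM/m)^{-r/\bar a}\to\infty .
\]
In both cases $\gamma(M)\geq g$ for large $N$.

Suppose that $g>g^*$. Choose $\theta\in((1-b)^+,1)$ with $\theta\bar a<r$. In a prize spell, $A_j$ and $B_j$ then have finite moments of order $\theta$. In an ordinary spell, $\E A_j=r\varrho<1$. So $\E A_j^\theta\leq\rho$ for some $\rho<1$ and all large $N$. Let $U'$ be the sum of those terms of $U_g$ for which one of the first $j$ spells is a prize spell. Then $U_g\leq U_g^0+U'$. By subadditivity of the power $\theta$ and a union bound,
\[
\E(U')^\theta\leq CN^{-b}\sum_{j\geq1}j\rho^{j-2}\leq CN^{-b}.
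\]
Hence $\E[U_g\wedge M]\leq\E U_g^0+CM^{1-\theta}N^{-b}<1$ for large $N$, and so $\gamma(M)\leq g$.\qed

\section{Explicit Solution for Binary Lotteries}\label{app:binary}

Let $X=\{x_l,x_h\}$, with probabilities $q_l$ and $q_h$. Put $a_l=m+x^*-x_l$ and $a_h=x_h-m-x^*$, where $x^*$ is given by HR's Claim 1. If $a_h\leq0$, then $\alpha=\infty$.

\begin{claim}
If $a_h>0$, then, with $\omega=rq_h/a_l$ and $\mathrm B$ the beta function,
\[
\alpha=\frac{rq_l}{a_h}-\omega,\qquad
\kappa=\frac{q_l\Delta}{a_h\,\alpha\,\mathrm B(\omega,\alpha)}\Big(\frac{m\Delta}{a_la_h}\Big)^\alpha .
\]
\end{claim}

\begin{proof}
Solving $\E[r/(r-\alpha a)]=1$ gives $\alpha$, and then $\phi(x_l)=a_h/(q_l\Delta)$. Substitute $U=m/a_l+y\,m\Delta/(a_la_h)$ into $\dot U=a(\xi)U+m$. Then $\dot y=-a_ly$ in the low state and $\dot y=a_h(1+y)$ in the high state.

Let $\Phi(y)=y^\omega(1+y)^{-\omega-\alpha}$ for $y>0$. The densities $\rho_l=\Phi/(a_ly)$ and $\rho_h=\Phi/(a_h(1+y))$ are integrable and solve the stationary forward equations, which reduce to $\Phi'=rq_h\rho_l-rq_l\rho_h$. The stationary law is unique because $\E a<0$. So, given the low state, $y$ has density $y^{\omega-1}(1+y)^{-\omega-\alpha}/\mathrm B(\omega,\alpha)$. Comparing its tail with \eqref{eq:kappa} gives $\kappa$.
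\end{proof}

\end{document}
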